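\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Diffusion on graphs makes the cheapest move}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Diffusion} is a chip-firing process on a finite graph in which, at every step, each vertex passes one chip to each poorer neighbour. Long and Narayanan proved that this process is eventually periodic with period 1 or 2, confirming a conjecture of Duffy, Lidbetter, Messinger and Nowakowski. We give a simpler proof. We assign costs to moves so that undoing a move costs as much as making it, and so that diffusion always makes the unique cheapest move available. A cheapest step in the history of the process must then be undone at once, and the theorem follows.
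\end{abstract}

\maketitle

\section{Introduction}
This note is about the long-term behaviour of a chip-firing process. In the classical game of Bj\"orner, Lov\'asz and Shor~\cite{bls}, and in its parallel version~\cite{bg}, a vertex may send chips to its neighbours only if it can afford to send one to all of them. No pile ever becomes negative, so only finitely many positions can arise, and the parallel game must eventually repeat itself.

In \emph{diffusion}, introduced by Duffy, Lidbetter, Messinger and Nowakowski~\cite{diff}, every vertex gives a chip to each of its poorer neighbours, whether or not it can afford to. Vertices may go into debt, and it is no longer evident that any position recurs. Duffy, Lidbetter, Messinger and Nowakowski proved eventual periodicity for several families of graphs, and conjectured that on every finite graph the process ends in a cycle of length 1 or 2. Long and Narayanan~\cite{ln} proved this conjecture, and our aim is to give a simpler proof of their theorem.

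Formally, let $G$ be a graph with vertex set $[n]=\{1,\dots,n\}$. A \emph{configuration} is a vector in $\Z^n$ whose $v$th coordinate records the number of chips at $v$. Starting from a configuration $w(0)$, diffusion produces the configurations $w(1),w(2),\dots$ given by
\[
w_v(t+1)=w_v(t)+|\{u\sim v: w_u(t)>w_v(t)\}|-|\{u\sim v: w_u(t)<w_v(t)\}|,
\]
where $u\sim v$ means that $u$ and $v$ are adjacent.

\begin{theorem}[Long and Narayanan]\label{main}
For every $n$-vertex graph $G$ and every $w(0)\in\Z^n$, there is a time $T$ such that $w(t+2)=w(t)$ for all $t\ge T$. That is, diffusion is eventually periodic with period 1 or 2.
\end{theorem}

The proof in~\cite{ln} uses the potential $P(t)=w(t)\cdot w(t+1)$ and has two stages. In the first, each edge is given one of nine labels describing its next two transfers, and $P(t+1)-P(t)$ is rearranged into a sum over edges whose terms are shown to be non-positive. This makes $P$ eventually constant. But $P$ may stall before the process is periodic: on a single edge, the evolution $(2,0)\to(1,1)\to(1,1)$ has $P(0)=P(1)$ and $w(2)\ne w(0)$. A second stage therefore follows the transitions between the five labels that survive, and shows that two of them die out. We know of no other proof of the full theorem. Carlotti and Herrman~\cite{ch} sketch a different route to eventual periodicity, but it does not give period at most 2.

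Our proof replaces both stages with one observation: a step of diffusion is the unique solution of a minimisation problem whose cost is unchanged by reversing time. There are no edge labels, we never compute the change in a potential, and no second stage is needed.

We owe the inner product in our cost, and its lower bound, to Long and Narayanan. The general idea of obtaining period 2 from a symmetric function that each step optimises is older. It underlies the theorems of Goles and Olivos~\cite{go} and of Poljak and S\r{u}ra~\cite{ps} on threshold and majority dynamics, where breaking ties by a small perturbation is also a familiar device; see~\cite{or,god} for a related process with integer labels. Our contribution is to put diffusion into this form, by optimising over sets of transfers and charging for each chip moved. The proof uses no result from any of these papers.

Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:conc} records what else the argument gives.

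\section{Proof of the main result}\label{sec:proof}
We shall compare each step of diffusion with all the other ways of moving chips along edges. One of these competitors is to undo the previous step.

\begin{proof}[Proof of Theorem~\ref{main}]
A \emph{move} from a configuration $x$ is any set $S$ of ordered pairs of adjacent vertices. To make the move, we transfer one chip from $u$ to $v$ for each $(u,v)\in S$. If the resulting configuration is $y$, then the \emph{cost} of the move is the integer
\[
2\,x\cdot y+|S|.
\]
Reversing every pair in $S$ gives a move from $y$ back to $x$, which we call the \emph{reverse} of $S$. Since $x\cdot y=y\cdot x$, a move and its reverse have the same cost.

\begin{lemma}\label{bounded}
Every move costs at least $-n(n-1)^2/2$.
\end{lemma}
\begin{proof}
In a move from $x$ to $y$, a vertex $v$ sends at most $n-1$ chips and receives at most $n-1$. Hence $4x_vy_v\ge-(x_v-y_v)^2\ge-(n-1)^2$. Now sum over $v$.
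\end{proof}

\begin{lemma}\label{cheapest}
From any configuration $x$, the move $\{(u,v): u\sim v,\ x_u>x_v\}$ made by diffusion is the unique cheapest move.
\end{lemma}
\begin{proof}
Transferring a chip from $u$ to $v$ adds $x_v-x_u$ to $x\cdot y$, so a move $S$ from $x$ costs
\begin{equation}\label{cost}
2\,x\cdot x+\sum_{(u,v)\in S}\bigl(2(x_v-x_u)+1\bigr).
\end{equation}
As the labels are integers, the summand is negative if $x_u>x_v$ and positive otherwise. The sum is therefore smallest exactly when $S$ consists of all the pairs with a negative summand and no others.
\end{proof}

The costs of the steps $w(t)\to w(t+1)$ are integers, and they are bounded below by Lemma~\ref{bounded}, so we may choose a step $w(T)\to w(T+1)$ of least cost. Its reverse is a move from $w(T+1)$ with the same cost, and so costs no more than the step $w(T+1)\to w(T+2)$. By Lemma~\ref{cheapest}, these two moves from $w(T+1)$ coincide, and thus $w(T+2)=w(T)$. Since each configuration determines the next, $w(t+2)=w(t)$ for all $t\ge T$.
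\end{proof}

\section{Conclusion}\label{sec:conc}
The same comparison bounds the time taken to reach the cycle. If $w(t+2)\ne w(t)$, then diffusion has rejected the reverse of the step $w(t)\to w(t+1)$, so by Lemma~\ref{cheapest} the cost of the next step is lower by at least 1. The first step costs no more than the empty move from $w(0)$. Together with Lemma~\ref{bounded}, this shows that Theorem~\ref{main} holds for some
\[
T\le 2\,w(0)\cdot w(0)+n(n-1)^2/2.
\]

Long and Narayanan remark that their theorem extends to multigraphs and to real labels, and our proof covers both extensions. For a multigraph, let a move be a set of oriented edges, and replace $n-1$ in Lemma~\ref{bounded} by the maximum degree. For real labels, let $\delta$ be the least positive number of the form $w_u(0)-w_v(0)+k$ with $u,v\in[n]$ and $k\in\Z$, and use the cost $2\,x\cdot y+\delta|S|$. When $x=w(t)$, the summand in~\eqref{cost} becomes $2(x_v-x_u)+\delta$, which is at most $-\delta$ if $x_u>x_v$ and at least $\delta$ otherwise. The cost of a step therefore falls by at least $\delta$ whenever $w(t+2)\ne w(t)$, and this can happen only finitely often.

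Two further questions were posed in~\cite{ln}. One asks how many chips each vertex of an $n$-vertex graph must start with to guarantee that no vertex ever goes into debt; Carlotti and Herrman~\cite{ch} showed that the answer is $n-2$ for $n\ge2$. The other asks whether bounded initial labels on an infinite graph of bounded degree must stay bounded. Our cost is a sum over all the vertices, so the argument above does not address this question, and to our knowledge it remains open.

\end{document}
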